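\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\Fs}{{\mathcal F}_{s}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A linear algebra proof of Pankov's theorem]
{A linear algebra proof of Pankov's Wigner-type theorem on operators sending rank $k$ projections to rank $m$ projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $H'$ be complex Hilbert spaces, and let $L$ be a linear operator between their spaces of finite rank self-adjoint operators which maps rank $k$ projections injectively to rank $m$ projections. Pankov proved that $k\le m$ if $\dim H\ge 2k$. He also proved that, up to a summand which is constant on rank $k$ projections, $L$ comes from a linear or conjugate-linear isometry, provided that $H$ is infinite-dimensional and any two of the resulting $m$-dimensional subspaces meet in dimension at least $m-k$. We give a short self-contained proof of both statements, based on a dimension count for a linear map and the pigeonhole principle.
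\end{abstract}

\maketitle

\section{Introduction}
Pure states of a quantum system are represented by rank one projections on a complex Hilbert space $H$. By Wigner's theorem, a transformation of pure states which keeps all transition probabilities comes from a linear or conjugate-linear isometry. Moln\'ar \cite[Section 2.1]{Molnar-book} and Geh\'er \cite{Geher} obtained analogues for the set $\cP_{k}(H)$ of self-adjoint projections of rank $k$. Their proofs begin by extending the transformation to a linear operator on the real vector space $\Fs(H)$ of finite rank self-adjoint operators. Linear operators preserving $\cP_{k}(H)$ are the subject of \cite{ACh,Pankov,SChM,Stormer}.

The main theorem of Pankov's paper \cite{Pankov} allows the rank to change from $k$ to $m$. Its proof uses the topology of Grassmann manifolds and Geh\'er's description of adjacent subspaces to obtain a map of Grassmann graphs. An analysis of cliques and geodesics then lowers $k$ step by step, until the Fundamental Theorem of Projective Geometry applies. The case $m=k\ge 2$ relies on the main theorem of \cite{Pankov2}.

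For $m=k$, the injectivity assumption made in \cite{Pankov} was later removed, at the price of admitting operators constant on $\cP_k(H)$, by Pankov and Plevnik \cite{PP} for $k=1$ and by Plevnik \cite{Plevnik} in general. The paper \cite{Plevnik} also contains a dimension bound related to the inequality $k\le m$ and treats arbitrary $m$ when $\dim H=2$. We know of no proof of the whole of Pankov's theorem other than the original one.

We prove this theorem by linear algebra, in three steps. First, we count the dimensions of two spaces of off-diagonal matrices and find that orthogonal projections go to commuting projections. Second, the pigeonhole principle gives an $(m-k)$-dimensional subspace common to all the images. Third, once this subspace is split off, the operator preserves squares and the isometry can be written down. No manifolds, graphs, projective geometry or induction on $k$ are involved, and all values of $k$ and $m$ are handled together. Wigner's theorem is not assumed; the strongest result we use is the spectral theorem for Hermitian matrices.

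Several ingredients have earlier sources. The conclusion of Lemma \ref{lemma-pair} and the idea of comparing dimensions come from \cite[Section 4]{Pankov}; we replace the manifolds compared there by their tangent spaces. The observation following \eqref{eq-sum} is taken from the proof of \cite[Lemma 2]{Geher}. Lemma \ref{lemma-wigner} is essentially known, and its proof follows the approach to Wigner's theorem through Jordan homomorphisms \cite{BH,Molnar-book}. Lemma \ref{lemma-core} replaces the graph-theoretic part of \cite{Pankov}. It is in the spirit of Deza's theorem \cite{Deza} that a large family of sets of the same size, whose pairwise intersections have the same size, is a sunflower.

\section{Results}
Throughout, $H$ and $H'$ are complex Hilbert spaces, $k$ and $m$ are positive integers, and $k<\dim H$. We write $\cG_{k}(H)$ for the set of $k$-dimensional subspaces of $H$ and $P_{X}$ for the projection with image $X$.

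\begin{exmp}{\rm
A linear or conjugate-linear isometry $U:H\to H'$ defines the operator $L_{U}(A)=UAU^{*}$ from $\Fs(H)$ to $\Fs(H')$, and $L_U(P_{X})=P_{U(X)}$. If $W\subset H'$ is an $(m-k)$-dimensional subspace orthogonal to $U(H)$, then the operator
$$L_{U,W}(A)=UAU^{*}+k^{-1}\tr(A)P_{W}$$
takes $P_{X}$ to the rank $m$ projection $P_{U(X)+W}$ for every $X\in \cG_{k}(H)$.
}\end{exmp}

\begin{theorem}[Pankov {\cite[Theorem 2]{Pankov}}]\label{theorem-main}
Let $L:\Fs(H)\to \Fs(H')$ be a linear operator such that
\begin{enumerate}
\item[(L1)] $L(\cP_{k}(H))\subset \cP_{m}(H')$,
\item[(L2)] $L$ is injective on $\cP_{k}(H)$.
\end{enumerate}
Then $\dim H\ge 2k$ implies $k\le m$. If, moreover, $H$ is infinite-dimensional and
\begin{enumerate}
\item[(L3)] the images of $L(P)$ and $L(Q)$ meet in a subspace of dimension at least $m-k$ for all $P,Q\in \cP_{k}(H)$,
\end{enumerate}
then $L=L_{U,W}$ for an $(m-k)$-dimensional subspace $W\subset H'$ and a linear or conjugate-linear isometry $U:H\to W^{\perp}$.
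\end{theorem}

\section{Preliminary}
Inner products are linear in the first argument. For vectors $x,y$ let $x\otimes y$ be the operator $z\mapsto \langle z,y\rangle x$, and put
$$S_{x,y}=x\otimes y+y\otimes x.$$
For a closed subspace $Z$ we regard $\Fs(Z)$ as the space of finite rank self-adjoint operators vanishing on $Z^{\perp}$. Recall that
\begin{equation}\label{eq-span}
\cP_{k}(Z)\ \text{ spans }\ \Fs(Z)\quad\text{if }\dim Z>k
\end{equation}
(see \cite[Lemma 2.1.5]{Molnar-book}). Indeed, include a given $p_{0}\in\cP_1(Z)$ in a family of mutually orthogonal $p_{0},\dots,p_{k}\in \cP_{1}(Z)$ with sum $T$. The rank $k$ projections $T-p_{i}$ add up to $kT$, so their span contains $T$ and hence $p_{0}$.

\subsection{Off-diagonal operators}
For orthogonal subspaces $X,Y$ of the same finite dimension $d$, let $\cT(X,Y)$ be the space of all $A\in \Fs(X+Y)$ with $A(X)\subset Y$ and $A(Y)\subset X$. Such an operator is determined by its block $X\to Y$, which is arbitrary. Thus the real dimension of $\cT(X,Y)$ is $2d^{2}$.

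\begin{lemma}\label{lemma-curve}
Let $X,Y\in \cG_{k}(H)$ be orthogonal and let $A\in \cT(X,Y)$. There is a smooth curve $R_{t}\in \cP_{k}(X+Y)$, defined for real $t$ near $0$, such that
$$R_{0}=P_{X}\quad\text{and}\quad R_{t}-R_{-t}=tA.$$
\end{lemma}

\begin{proof}
We work in $X+Y$ and denote its identity operator by $I$. The operator $J=P_{X}-P_{Y}$ satisfies $J^{2}=I$ and $JA=-AJ$, so it commutes with $A^{2}$. For small $t$, the operators $J\sqrt{I-t^{2}A^{2}}$ and $tA$ are therefore self-adjoint and anticommute, and the square of their sum is $I$. Hence
$$R_{t}=\tfrac12\left(I+J\sqrt{I-t^{2}A^{2}}+tA\right)$$
is a projection, and both equalities hold. The trace of $R_t$ is an integer depending continuously on $t$, so it equals $k$.
\end{proof}

\subsection{Linear version of Wigner's theorem}
The next lemma supplies the isometry.

\begin{lemma}\label{lemma-wigner}
Let $\dim H>2k$ and let $K$ be a complex Hilbert space. Suppose that a linear operator $M:\Fs(H)\to \Fs(K)$ maps $\cP_{k}(H)$ into $\cP_{k}(K)$ and that $M(P)M(Q)=0$ for all orthogonal $P,Q\in \cP_{k}(H)$. Then $M=L_{U}$ for a linear or conjugate-linear isometry $U:H\to K$.
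\end{lemma}

\begin{proof}
By \eqref{eq-span}, $M$ preserves the trace. Let $p,q\in \cP_{1}(H)$ be orthogonal. For every $P\in \cP_{k}(\ker q)$ we have $M(P)M(q)=0$, by \eqref{eq-span} with $Z=\ker P$. Now \eqref{eq-span} with $Z=\ker q$ gives $M(p)M(q)=0$. Consequently, if the image of $P\in \cP_{k}(H)$ contains that of $p$, then
$$M(p)^{2}=M(p)M(P)=M(p)M(P)^{2}=M(p)^{3}.$$
Being self-adjoint of trace one, $M(p)$ is a rank one projection. Thus $M$ preserves rank one projections and their orthogonality. The spectral theorem gives $M(A^{2})=M(A)^{2}$ for all $A$, and by polarization $M$ preserves the product $AB+BA$.

Fix a unit vector $e\in H$. Put $p=e\otimes e$ and write $M(p)=p'=e'\otimes e'$. Define a real-linear map $U:e^{\perp}\to K$ by
$$Uy=M(S_{y,e})e'.$$
Since $S_{y,e}=S_{y,e}\,p+p\,S_{y,e}$, we have
\begin{equation}\label{eq-S}
M(S_{y,e})=M(S_{y,e})p'+p'M(S_{y,e})=S_{Uy,e'}.
\end{equation}
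Applying this to $e'$, we see that $Uy\perp e'$. The equality $M(S_{y,e}^{2})=S_{Uy,e'}^{2}$ now reads
$$M(y\otimes y)+\|y\|^{2}p'=Uy\otimes Uy+\|Uy\|^{2}p'.$$
Taking traces, we get $\|Uy\|=\|y\|$, and hence
\begin{equation}\label{eq-y}
M(y\otimes y)=Uy\otimes Uy.
\end{equation}

Let $y\ne 0$. As $iy\otimes iy=y\otimes y$, it follows from \eqref{eq-y} that $U(iy)=\lambda Uy$ with $|\lambda|=1$. From $\|U(y+iy)\|=\sqrt2\,\|y\|$ we get $|1+\lambda|=\sqrt2$, so $\lambda=\pm i$. Therefore $e^{\perp}$ is the union of the two real subspaces $\{y:U(iy)=\pm iUy\}$, and must equal one of them. So $U$ is linear or conjugate-linear. Setting $Ue=e'$ extends it to an isometry $H\to K$ of the same type.

By \eqref{eq-S} and \eqref{eq-y}, $M$ and $L_{U}$ agree on $p$, $S_{y,e}$ and $y\otimes y$ for all $y\perp e$. These operators span $\Fs(H)$, because every rank one projection is $(te+y)\otimes(te+y)$ for some real $t$ and $y\perp e$.
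\end{proof}

\section{Proof of Theorem \ref{theorem-main}}
Let $L$ satisfy (L1) and (L2). For $X\in \cG_{k}(H)$ let $f(X)\in \cG_{m}(H')$ be the image of the projection $L(P_{X})$.

\begin{lemma}\label{lemma-pair}
Let $X,Y\in \cG_{k}(H)$ be orthogonal and put $N=f(X)\cap f(Y)$. Then $\dim N\le m-k$. In the case of equality,
$$P_{f(X)}P_{f(Y)}=P_{f(Y)}P_{f(X)}=P_{N}.$$
\end{lemma}

\begin{proof}
Take the orthogonal decompositions
$$f(X)=N\oplus X',\qquad f(X)+f(Y)=N\oplus X'\oplus Y'.$$
Both $X'$ and $Y'$ have dimension $d=m-\dim N$. We show that $L$ maps $\cT(X,Y)$ injectively into $\cT(X',Y')$.

Let $A\in \cT(X,Y)$ and $B=L(A)$. With $R_{t}$ as in Lemma \ref{lemma-curve}, put
$$E_{t}=L(R_{t}),\qquad F_{t}=L(P_{X}+P_{Y}-R_{t}).$$
These are projections by (L1). They depend smoothly on $t$, since $L$ is linear and $\Fs(X+Y)$ is finite-dimensional. We have $E_{0}=P_{f(X)}$, $F_{0}=P_{f(Y)}$ and
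\begin{equation}\label{eq-sum}
E_{t}+F_{t}=P_{f(X)}+P_{f(Y)},\qquad E_{t}-E_{-t}=tB.
\end{equation}
By the first equality, $\|E_{t}v\|^{2}+\|F_{t}v\|^{2}$ is $2\|v\|^{2}$ if $v\in N$, and is $0$ if $v\perp f(X)+f(Y)$. So $E_{t}v=v$ in the former case and $E_{t}v=0$ in the latter, for all $t$. In both cases $Bv=0$ by the second equality. Thus $B\in \Fs(X'+Y')$.

By \eqref{eq-sum}, the derivatives of $E_{t}$ and $F_{t}$ at $0$ are $B/2$ and $-B/2$. Differentiating $E_{t}^{2}=E_{t}$ and $F_{t}^{2}=F_{t}$, we obtain
$$B=E_{0}B+BE_{0},\qquad B=F_{0}B+BF_{0}.$$
The first relation gives $E_{0}Bv=0$ for $v\in X'$ and $E_{0}Bv=Bv$ for $v\in Y'$, so $B\in \cT(X',Y')$. The second gives
\begin{equation}\label{eq-zero}
\langle Bv,v\rangle=0\quad\text{for all }v\in f(Y).
\end{equation}
If $B=0$, then $E_{t}=E_{-t}$, so $R_{t}=R_{-t}$ by (L2), and $A=0$. This proves the injectivity. Hence $2k^{2}\le 2d^{2}$, that is, $\dim N\le m-k$.

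Now let $d=k$. Then $L$ maps $\cT(X,Y)$ onto $\cT(X',Y')$, and \eqref{eq-zero} holds for every $B\in \cT(X',Y')$. Write $v\in f(Y)$ as $n+x+y$ with $n\in N$, $x\in X'$, $y\in Y'$. For $B=S_{x,y}$, equality \eqref{eq-zero} becomes $2\|x\|^{2}\|y\|^{2}=0$. If $y=0$, then $v\in f(X)\cap f(Y)=N$, so $x=0$ in any case. Thus $P_{f(X)}v=P_{N}v$ for all $v\in f(Y)$, which means that $P_{f(X)}P_{f(Y)}=P_{N}$. Taking adjoints gives the other equality.
\end{proof}

\begin{lemma}\label{lemma-core}
If $H$ is infinite-dimensional and {\rm (L3)} holds, then the subspace
$$W=\bigcap_{X\in \cG_{k}(H)}f(X)$$
has dimension $m-k$.
\end{lemma}

\begin{proof}
By (L3), the case of equality in Lemma \ref{lemma-pair} occurs for every orthogonal pair. Since each $f(X)$ is finite-dimensional, there are $X_{1},\dots,X_{r}\in\cG_k(H)$ with
$$W=f(X_{1})\cap\dots\cap f(X_{r}).$$
Choose an infinite sequence $Y_{1},Y_{2},\ldots\in \cG_{k}(H)$ of subspaces orthogonal to each other and to all $X_{i}$. The projections $P_{f(Y_{j})}$ commute with each other and with all $P_{f(X_{i})}$. So they leave the finite-dimensional space $V=f(X_{1})+\dots+f(X_{r})$ invariant, and in a suitable basis of $V$ their restrictions are all diagonal matrices of zeros and ones. There are finitely many such matrices, hence $P_{f(Y_{a})}$ and $P_{f(Y_{b})}$ agree on $V$ for some $a\ne b$. It follows that
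$$f(X_{i})\cap f(Y_{a})\subset f(Y_{a})\cap f(Y_{b})\quad\text{for all }i.$$
Both sides have dimension $m-k$, so they coincide. Therefore $f(Y_{a})\cap f(Y_{b})$ lies in every $f(X_{i})$, and thus in $W$. The opposite inclusion holds by the definition of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
If $\dim H\ge 2k$, then $\cG_{k}(H)$ contains an orthogonal pair, and Lemma \ref{lemma-pair} gives $m-k\ge 0$.

Let $H$ be infinite-dimensional and let (L3) hold. With $W$ from Lemma \ref{lemma-core}, put
$$M(A)=L(A)-k^{-1}\tr(A)P_{W}.$$
For every $X\in \cG_{k}(H)$ we have $M(P_{X})=P_{f(X)}-P_{W}\in \cP_{k}(W^{\perp})$, so $M$ takes values in $\Fs(W^{\perp})$ by \eqref{eq-span}. If $X,Y\in \cG_{k}(H)$ are orthogonal, then $f(X)\cap f(Y)$ contains $W$, and Lemma \ref{lemma-pair} shows that it equals $W$ and that
$$M(P_{X})M(P_{Y})=P_{f(X)}P_{f(Y)}-P_{W}=0.$$
By Lemma \ref{lemma-wigner}, $M=L_{U}$ for a linear or conjugate-linear isometry $U:H\to W^{\perp}$. Hence $L=L_{U,W}$.
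\end{proof}

\begin{rem}{\rm
Only Lemma \ref{lemma-core} needs more than $\dim H>2k$, and it fails in finite dimensions. If $2k<\dim H=n<\infty$, then the operator $A\mapsto k^{-1}\tr(A){\rm Id}_{H}-A$ from \cite[Example 2]{Pankov} satisfies (L1)--(L3) with $m=n-k>k$, while $W=0$. For $m=k$ this lemma is unnecessary: Lemmas \ref{lemma-wigner} and \ref{lemma-pair} show that (L1) and (L2) imply $L=L_{U}$ whenever $\dim H>2k$. This recovers the corresponding case of \cite[Theorem 1]{Pankov} as well.
}\end{rem}

\end{document}
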